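\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}

\begin{document}
\title{Lifetime and Statistics of $q$--Gaussian states in the long--range Fermi--Pasta--Ulam $\beta$--model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Fermi--Pasta--Ulam (FPU) $\beta$--chain of $N$ particles whose quadratic and quartic couplings decay with exponents $\alpha_1$ and $\alpha_2$. Simulations have suggested that, for $0\le\alpha_2<1$, $q$--Gaussian momentum distributions survive the limit $N\to\infty$ and are attractors with an index $q_\infty(\alpha_2)>1$. We prove that such distributions do survive. For every $\alpha_1$, every $\alpha_2<1$ and every $1<q<5/3$ we construct random initial data whose momentum histogram remains asymptotically $q$--Gaussian at all times up to an explicit power of $N$. In the fully connected chain any power below $2/7$ is allowed. The interval of $q$ is optimal. It follows that the range of the forces does not determine $q$, and that no $q$--Gaussian attracts all nearby histograms on these time scales. For the water--bag data used in the simulations and $\alpha_2\le3/4$, we also prove that the limit $N\to\infty$ in a fixed time window has compact support, so it is not a $q$--Gaussian with $q>1$.
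\end{abstract}

\section{Introduction}

Hamiltonian systems with long--range interactions can remain far from Boltzmann--Gibbs (BG) equilibrium for times that grow with the number $N$ of particles. In the long--range FPU $\beta$--model, the momentum histograms of these quasi--stationary states (QSS) are well fitted by $q$--Gaussians \cite{CTB,BT}. Christodoulidi, Bountis, Tsallis and Drossos \cite{CBTD} varied the ranges of the quadratic and quartic forces separately and found $q>1$ for $\alpha_2<1$, whatever the value of $\alpha_1$. Extrapolating fits made in a fixed time window, they proposed that the $q$--Gaussians persist as attractors when $N\to\infty$, with an index $q_\infty(\alpha_2)$ that starts from $q_\infty(0)=5/3$. More recent simulations of a closely related mean--field model led Sales, Leonel and Antonopoulos \cite{SLA} to regard $q>1$ as a finite--time effect and to argue against long--lived non--BG states. We know of no theorem on the lifetime of such states in the FPU chain.

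Rigorous results are available for mean--field systems with smooth bounded forces. The Vlasov approximation holds up to times of order $\log N$ \cite{BH,Dob}, and no longer in general \cite{HKN}. Near a class of stable homogeneous equilibria, Caglioti and Rousset reached times of order $N^{1/8}$ \cite{CR1}; see \cite{CR2} for further power--law bounds. Small powers of $N$ have also been reached for a tagged particle in a thermal bath \cite{DSR}. These results do not apply to the FPU chain, whose forces are unbounded, depend singularly on the lattice distance, and may include a nearest--neighbor part.

The aim of this paper is to prove that the chain has $q$--Gaussian QSS with power--law lifetimes in the whole region $\alpha_2<1$, and to find all the indices $q>1$ that can occur. Our states are mixtures of Maxwellians at different temperatures, as in the superstatistics of Beck and Cohen \cite{BC}. Each particle feels a force of order one from particles at other temperatures, so the task is to show that the temperatures do not equalize.

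The mechanism is the following. If the force exerted on a part of the chain by the rest were prescribed in advance, Liouville's theorem would conserve the entropy of that part. The actual force depends on the initial data, but its history can be written down with far fewer than $N$ bits, and that number bounds the possible loss of entropy. Energy conservation then freezes the state. This combines the energy--Casimir method \cite{HMRW} with the second law under feedback \cite{SU}. Conditioning on a field of low complexity is known from the equilibrium theory of mean--field approximations \cite{Eldan,Austin}. Here we condition on the whole history of the field.

Section \ref{sec2} introduces the model and the states. Section \ref{sec3} states and proves the lifetime bounds. Section \ref{sec4} determines the possible values of $q$ and examines the extrapolation of \cite{CBTD}. Section \ref{sec5} contains our conclusions.

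\section{The model and its multi--temperature states\label{sec2}}

The Hamiltonian of \cite{CBTD} is $H=\frac12\sum_{n=1}^Np_n^2+U$, where
\begin{equation}\label{ham}
U=\sum_{0\le n<m\le N+1}V_{nm}(x_n-x_m),\qquad
V_{nm}(u)=\frac a2J^{(1)}_{nm}u^2+\frac b4J^{(2)}_{nm}u^4,
\end{equation}
\[
J^{(i)}_{nm}=\frac{|n-m|^{-\alpha_i}}{\widetilde N_i},\qquad
\widetilde N_i=\frac1N\sum_{r=1}^{N+1}\frac{N+2-r}{r^{\alpha_i}} .
\]
We put $J^{(i)}_{nn}=0$. The ends are fixed: $x_0=x_{N+1}=p_0=p_{N+1}=0$. Throughout, $a\ge0$, $b>0$, $0\le\alpha_2<1$ and $0\le\alpha_1\le\infty$, where $\alpha_1=\infty$ means nearest neighbors.

We take $N$ large and write $L=\log N$. The positive constants $c,C$ do not depend on $N$ and may change from line to line. The notation $X\preceq X'$ means $|X|\le L^CX'$. From the definition, $\widetilde N_i\ge1$ and $\sum_mJ^{(i)}_{nm}\le C$. If $\alpha_i<1$, then $\widetilde N_i$ is of order $N^{1-\alpha_i}$. With $\sigma_i=\min(\frac12,1-\alpha_i)$, this gives, for $n\neq m$,
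\begin{equation}\label{J}
\frac cN\le J^{(i)}_{nm}\le \frac{CN^{\alpha_i-1}}{|n-m|^{\alpha_i}},\qquad
\Big(\sum_m (J^{(i)}_{nm})^2\Big)^{1/2}\le LN^{-\sigma_i}.
\end{equation}
For $0\le n\le N+1$, the particle energies $e_n=\frac12p_n^2+\sum_mV_{nm}(x_n-x_m)$ obey
\begin{equation}\label{edot}
\dot e_n=-\sum_mV'_{nm}(x_n-x_m)\,p_m .
\end{equation}
Let $M=1+\max_ne_n$. Averaging $x_n^4\le8(x_n-x_m)^4+8(x_0-x_m)^4$ over $m$ and using (\ref{J}), we get
\begin{equation}\label{M}
|x_n|\le CM^{1/4},\qquad |p_n|\le CM^{1/2}.
\end{equation}

Now divide $\{1,\dots,N\}$ into intervals $B$, called blocks, of at most $N/2$ sites each. Give each block a temperature $\theta_B\in[1/L,L]$, and set $\theta_n=\theta_B$ for $n\in B$. Let $G=\bigotimes_BG_B$ be the law of independent centered Gaussian momenta with variances $\theta_n$. For a product law $\nu=\bigotimes_B\nu_B$ on phase space with finite mean energy, define
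\begin{equation}\label{free}
\F(\nu)=\int H\,d\nu-\sum_B\theta_BS(\nu_B).
\end{equation}
Here $S$ is the differential entropy. We write $D(\cdot\|\cdot)$ for relative entropy and $\I$ for mutual information.

\begin{lemma}\label{state}
The functional $\F$ has a unique minimizer $\rho$ among product laws. Under $\rho$ the momenta have law $G$, and
\[
\tfrac34\sum_n\theta_n\le\E H\le\sum_n\theta_n,\qquad \sum_n\E x_n^8\preceq N.
\]
The complement of $\Omega=\{|x_n|,|p_n|\le L^2\text{ for all }n\}$ has probability $O(N^{-k})$ for every $k$.
\end{lemma}

\begin{proof}
The couplings to the ends give $H\ge H_0=\sum_n(p_n^2/2+cx_n^4/N)$. Up to a constant, $\F(\nu)$ equals $\int(H-H_0)\,d\nu$ plus a positive combination of relative entropies with respect to Gibbs laws of $H_0$. It is therefore lower semicontinuous with compact sublevel sets, and a minimizer exists.

Uniqueness follows as in \cite{LMY}. Couple the factors of two minimizers optimally for the quadratic cost, independently in each block, and take the law of the midpoint. By McCann's theorem \cite{McCann}, the entropy of each new factor is at least the mean of the two original entropies. Since $H$ is strictly convex, the midpoint has smaller $\F$ unless the minimizers coincide. In particular, each $\rho_B$ is even in $x$.

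Varying one factor gives $\rho_B\propto\exp(-\bar H_B/\theta_B)$, where $\bar H_B$ is $H$ averaged over the other blocks. Thus the momenta have law $G$ and all moments are finite. For odd $k$, integration by parts yields
\begin{equation}\label{virial}
\sum_{n<m}\E\big[(x_n^k-x_m^k)V'_{nm}(x_n-x_m)\big]=k\sum_n\theta_n\E x_n^{k-1}.
\end{equation}
For $k=1$ the left side lies between $2\E U$ and $4\E U$, which proves the energy bounds. For every odd $k$, all terms on the left are nonnegative. If $n,m$ lie in different blocks, independence and evenness give $\E(x_n^k-x_m^k)(x_n-x_m)^3\ge\E x_n^{k+3}+\E x_m^{k+3}$. Each site has at least $N/2$ such partners. By (\ref{J}), the sums $A_j=\sum_n\E x_n^{4j}$ therefore satisfy $A_{j+1}\le C(4j+1)LA_j$, so $A_j\le N(CjL)^j$. Markov's inequality with $j=\lceil L\rceil$ and the Gaussian tails of the momenta finish the proof.
\end{proof}

We call $\rho$ the multi--temperature state. In it, each block is in Gibbs equilibrium at its own temperature in the mean field of the others.

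\section{Conditions for long--lived non--Gaussian statistics\label{sec3}}

Let $\Phi$ be the standard normal distribution function. We measure the change of the momentum histogram, on all intervals $I$ of sites at once, by
\[
d(p)=\sup_{I}\,\sup_{u\in\mathbb R}\ \frac1N\Big|\sum_{n\in I}\big(\mathbf 1_{\{p_n\le u\}}-\Phi(u/\sqrt{\theta_n})\big)\Big| .
\]

\begin{theorem}\label{main}
Consider one of the following cases, and let $0<\gamma<\gamma_*$.
\begin{center}
\begin{tabular}{clll}
 & ranges & blocks & $\gamma_*$\\ \hline
(a) & $\alpha_2<1$, any $\alpha_1$ & at most $L$ blocks & $\sigma_2/4$\\
(b) & $\alpha_1,\alpha_2<1$ & at most $L$ blocks & $\min(\sigma_1,\sigma_2)/3$\\
(c) & $\alpha_1=\infty$, $\alpha_2=0$ & at most $L$ blocks & $1/6$\\
(d) & $\alpha_1=\alpha_2=0$ & single sites & $2/7$
\end{tabular}
\end{center}
There is $c>0$ such that, for large $N$ and uniformly in the blocks and their temperatures, the Hamiltonian motion with initial law $\rho$ satisfies
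\begin{equation}\label{result}
\mathbb P\Big(\sup_{0\le t\le N^\gamma}d(p(t))\le N^{-c}\Big)\ge1-N^{-c}.
\end{equation}
\end{theorem}

In the proof, $Z(t)=(x(t),p(t))$ is the trajectory, $Z=Z(0)$ has law $\rho$, and $T=N^\gamma$.

\subsection{Entropy versus information}

Let $\Pi$ and $Y=(Y_B)$ be measurable functions of $Z$, with $Y$ a point of phase space. Let $\nu_\pi$ be the product over $B$ of the conditional laws of $Y_B$ given $\Pi=\pi$. We call $(\Pi,Y)$ a \emph{description of cost} $K\ge1$ if:
\begin{itemize}
\item[(D1)] $\Pi$ takes at most $e^K$ values;
\item[(D2)] on $\{\Pi=\pi\}$ we have $Y_B=\Psi_{\pi,B}(Z_B)$, where $\Psi_{\pi,B}$ is a volume--preserving diffeomorphism between open subsets of the phase space of $B$;
\item[(D3)] $\E\int H\,d\nu_\Pi\le\int H\,d\rho+K$.
\end{itemize}

\begin{lemma}\label{info}
Let $(\Pi,Y)$ be a description of cost $K$. If a measurable set $A$ satisfies $G\{p:(x,p)\in A\}\le e^{-R}$ for every $x$, then $\mathbb P(Y\in A)\le4L^2K/R$.
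\end{lemma}

\begin{proof}
By (D2), $S(Y_B|\Pi)=S(Z_B|\Pi)=S(\rho_B)-\I(Z_B;\Pi)$. The $Z_B$ are independent, so $\sum_B\I(Z_B;\Pi)\le\I(Z;\Pi)\le K$. Together with (D3), this gives
\[
\E\F(\nu_\Pi)\le\F(\rho)+(1+L)K .
\]
For a product law $\nu$ with position marginal $\nu^x$, the definition (\ref{free}) gives the identity
\[
\F(\nu)=\F(\nu^x\otimes G)+\sum_B\theta_BD(\nu_B\|\nu_B^x\otimes G_B).
\]
The first term on the right is at least $\F(\rho)$. Hence
\[
\E\sum_BD(\nu_{\Pi,B}\|\nu^x_{\Pi,B}\otimes G_B)\le L(1+L)K.
\]
Let $\lambda_\pi$ be the joint conditional law of $Y$. Again by (D2),
\[
\E D(\lambda_\Pi\|\nu_\Pi)=\sum_BS(Z_B|\Pi)-S(Z|\Pi)\le S(Z)-S(Z|\Pi)\le K .
\]
Since $\nu_\pi^x\otimes G$ is a product over blocks, the left sides of the last two displays add up to $\E D(\lambda_\Pi\|\nu^x_\Pi\otimes G)$, which is thus at most $3L^2K$. Finally, apply the entropy inequality $\lambda(A)\log(1/\mu(A))\le D(\lambda\|\mu)+\log2$ with $\lambda=\lambda_\pi$ and $\mu=\nu_\pi^x\otimes G$, and average over $\pi$.
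\end{proof}

\subsection{The information carried by the forces}

\begin{lemma}\label{code}
Suppose there are at most $L$ blocks, and let $1\le\Lambda\le N$. Let $\tau\in[0,T]$ be a random time such that, for $Z\in\Omega$, we have $|x_n(t)|\le\Lambda$ and $|p_n(t)|\le\Lambda^2$ for all $n$ and all $t\le\tau$. Then there is a description of cost $K\preceq(\Lambda T)^4$ with
\begin{equation}\label{close}
\|Y-Z(\tau)\|_\infty\le N^{-10}\quad\text{for }Z\in\Omega .
\end{equation}
In case (c) one can take $K\preceq(\Lambda T)^3$.
\end{lemma}

\begin{proof}
Outside $\Omega$, let $\Pi$ be a special symbol and put $Y=Z$. On $\Omega$, round $\tau$ down to a multiple $\tau'$ of $N^{-15}$. This moves $Z(\tau)$ by at most $CN^{-12}$. We choose an integer $P\in[L,N^3]$ below.

\emph{Step 1: expansion in time.} Let $t_0\le\tau'$. On the complex polydisc $\|x-x(t_0)\|_\infty\le\Lambda$, the force is bounded by $C\Lambda^3$ and has Lipschitz constant $C\Lambda^2$ in the maximum norm. By Picard iteration, the solution extends holomorphically to $|t-t_0|\le2h$, with $h=c/\Lambda$, and stays in this polydisc.

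Let $f$ be a polynomial on phase space that is bounded by $N^C$ along these extensions. Cut $[0,\tau']$ into intervals of length at most $h$. On each, expand $f(Z(t))$ in powers of $(t-t_0)/h$ up to degree $P$, and round the coefficients to multiples of $2^{-P}$. By Cauchy's estimates the error is at most $N^C2^{-P}$. The list of rounded coefficients takes at most $\exp(C\Lambda TP^2)$ values. This is the classical coding of analytic functions \cite{KT}.

\emph{Step 2: expansion in space.} The force on $n\in B$ depends on the other blocks only through the fields
\[
F_n^{ij}=\sum_{m\notin B}J^{(i)}_{nm}x_m^j,\qquad i=1,2,\quad 1\le j\le2i-1 .
\]
We use a multipole expansion, as in \cite{GR}. Let $n_1$ be the last site of $B$. Group the sites to its right into the sets $I_l=\{m:2^l\le m-n_1<2^{l+1}\}$, with centers $m_l=n_1+3\cdot2^{l-1}$. For $m\in I_l$ we have $|m-m_l|\le(m_l-n)/3$. For finite $\alpha_i$, the binomial series for $(m-n)^{-\alpha_i}$ then gives
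\[
\sum_{m\in I_l}J^{(i)}_{nm}x_m^j=\sum_{k\ge0}c^{(i)}_{nlk}\,\mu_{ljk},\qquad
\mu_{ljk}=\sum_{m\in I_l}\Big(\frac{m-m_l}{2^{l-1}}\Big)^kx_m^j,
\]
with constants $|c^{(i)}_{nlk}|\le C2^{-k}$. The sites to the left are treated in the same way. For $\alpha_i=0$ or $\infty$, only $k=0$ is needed.

Let $\Pi$ consist of $\tau'$ and the Step 1 codes of all $\mu_{ljk}$ with $k\le P$, for all blocks. There are at most $CL^2P$ such functions, or $CL^2$ in case (c). So $\Pi$ takes at most $\exp(CL^2\Lambda TP^3)$ values, with $P^2$ in place of $P^3$ in case (c). It determines functions $\widetilde F_n^{ij}(t)$ that are within $N^C2^{-P}$ of the true fields on $[0,\tau']$.

\emph{Step 3: reconstruction.} Let $\Psi_{\pi,B}$ be the flow up to time $\tau'$ of the equations of block $B$, with each $F_n^{ij}$ replaced by $\widetilde F_n^{ij}(t)$. It preserves volume on its domain. Define $Y$ by (D2). As long as $\|\xi\|_\infty\le1$, the difference $\xi$ between the reconstructed and true positions satisfies
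\[
\|\ddot\xi\|_\infty\le C\Lambda^2\|\xi\|_\infty+N^C2^{-P}.
\]
Gronwall's lemma gives $\Lambda\|\xi\|_\infty+\|\dot\xi\|_\infty\le N^C2^{-P}e^{C\Lambda T}$. Take $P=\lceil C_1(\Lambda T+L)\rceil$ with $C_1$ large. Then the reconstructed motion exists up to $\tau'$, and both its error and that of the fields are below $N^{-11}$. This proves (\ref{close}) and the stated bound in (D1).

\emph{Step 4: energy.} The Hamiltonian is a sum of single--block terms and of $O(N)$ terms proportional to $x_n^{2i-j}F_n^{ij}$. So $\E[H(Y)|\Pi=\pi]-\int H\,d\nu_\pi$ is a sum of $O(N)$ conditional covariances of $x_n^{2i-j}$ and $F_n^{ij}$. If $\pi$ is not the special symbol, it determines $F_n^{ij}(Y)$ to within $C\Lambda^2N^{-10}$, and this sum is $o(1)$. By (\ref{close}) and conservation of energy, $H(Y)=H(Z)+o(1)$ on $\Omega$.

Finally, $H\le C\sum_n(1+x_n^4+p_n^2)$. The special symbol therefore contributes at most $C\,\E[\mathbf 1_{\Omega^c}\sum_n(1+x_n^4+p_n^2)]$ to the left side of (D3). This is $o(1)$ by Lemma \ref{state} and the Cauchy--Schwarz inequality.
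\end{proof}

\subsection{Persistence for general ranges}\label{general}

We now prove cases (a)--(c). It remains to show that no particle gathers enough energy to violate the hypothesis of Lemma \ref{code}.

Fix a small $\eta>0$. In cases (a) and (c), let $\Lambda=N^\eta T$ and $\sigma=\sigma_2$, and let $W_n$ be the quartic part of the sum in (\ref{edot}). In case (b), let $\Lambda=N^\eta$ and $\sigma=\min(\sigma_1,\sigma_2)$, and let $W_n$ be the whole sum. Put
\[
R=N^\eta(\Lambda T)^k,\qquad w=\Lambda^3N^{-\sigma}\sqrt R,
\]
with $k=4$ in (a) and (b), and $k=3$ in (c). In the three cases $Tw/\Lambda^4$ equals, respectively,
\[
N^{4\gamma-\sigma+3\eta/2},\qquad N^{3\gamma-\sigma+3\eta/2},\qquad N^{3\gamma-1/2+\eta}.
\]
Since $\gamma<\gamma_*$, we can choose $\eta$ so that $Tw=o(\Lambda^4)$ and $R\le N^{1-\eta}$.

By (\ref{M}) there is $c_0>0$ such that $M\le c_0\Lambda^4$ implies $|x_n|\le\Lambda$ and $|p_n|\le\Lambda^2$. Let $\tau$ be the first time in $[0,T]$ at which one of the conditions
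\begin{equation}\label{stop}
M\ge c_0\Lambda^4,\qquad\max_n|W_n|\ge w,\qquad d(p)\ge\sqrt{R/N}
\end{equation}
holds, with $\tau=T$ if there is none. On $\Omega$ we have $M(0)\preceq1$. Before $\tau$, equation (\ref{edot}) gives $|\dot e_n|\le w$ in case (b). In the other cases it gives $|\dot e_n|\le w+C\Lambda^3$, and there $T\Lambda^3=o(\Lambda^4)$. Hence $M(\tau)=o(\Lambda^4)$, and the first condition in (\ref{stop}) does not hold at $\tau$.

Apply Lemma \ref{code} at the time $\tau$. In the maximum norm, $d$ has Lipschitz constant at most $\sqrt L$, and $W_n$ has Lipschitz constant $C\Lambda^4$ near $Z(\tau)$. So if $Z\in\Omega$ and the second or third condition holds at $\tau$, then $Y$ lies in
\[
A=\Big\{\|x\|_\infty\le2\Lambda,\ \max_n|W_n|\ge \tfrac w2\Big\}\cup\Big\{d(p)\ge\tfrac12\sqrt{R/N}\Big\}.
\]
Fix $x$ with $\|x\|_\infty\le2\Lambda$. Under $G$, each $W_n$ is a centered Gaussian with variance at most $CL^3\Lambda^6N^{-2\sigma}$, by (\ref{J}). The first set thus has $G$--measure at most $CNe^{-cR/L^3}$.

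For the second set, monotonicity in $u$ reduces the supremum in $d$ to at most $N$ values of $u$ for each interval $I$, with error $1/N$. Hoeffding's inequality then bounds its $G$--measure by $2N^3e^{-cR}$.

Since $R\ge N^\eta$, every section of $A$ has $G$--measure at most $e^{-cR/L^3}$. Lemma \ref{info} gives $\mathbb P(Y\in A)\preceq K/R\preceq N^{-\eta}$. Outside this event and $\Omega^c$, none of the conditions (\ref{stop}) holds anywhere on $[0,T]$. In particular $d(p(t))\le N^{-\eta/2}$ there, which proves (\ref{result}). \qed

\subsection{Persistence in the fully connected chain}

In case (d) we can bound both the amplitudes and the growth of errors more sharply. Let $\langle\cdot\rangle$ denote the average over all $N+2$ sites, and put $\bar x=\langle x\rangle$ and $y_n=x_n-\bar x$. All couplings equal $J=\kappa/(N+2)$, with $\kappa=2N/(N+1)$. The force at site $n$ is
\[
\phi_n=-\kappa\big[ay_n+b(y_n^3+3\langle y^2\rangle y_n-\langle y^3\rangle)\big].
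\]
These forces sum to zero and the ends are fixed, so $\ddot{\bar x}=-2\phi_0/(N+2)$. Every moving particle therefore obeys the same equation,
\begin{equation}\label{one}
\ddot y=-gy^3-s(t)y+r(t),
\end{equation}
where $g=\kappa b$, $s=\kappa(a+3b\langle y^2\rangle)\ge0$ and $r=g\langle y^3\rangle-\ddot{\bar x}$.

\emph{Amplitudes.} On $\Omega$ we have $H\preceq N$, so $\langle y^4\rangle\preceq1$ and $\langle p^2\rangle\preceq1$ at all times. In particular $\bar x=-y_0\preceq N^{1/4}$, and hence $\dot{\bar x},s,\dot s,r\preceq1$. The quantity $E=1+\dot y^2/2+gy^4/4+sy^2/2$ satisfies
\[
\dot E=\dot sy^2/2+r\dot y\preceq E^{1/2}.
\]
Thus $E\preceq T^2$ on $[0,T]$. All moving particles then have $|y_n|\le\Lambda$ and $|\dot y_n|,|p_n|\le\Lambda^2$, with $\Lambda=L^CT^{1/2}$.

\emph{Description.} Let $\tau\in[0,T]$ be any random time. Round it to $\tau'$ and treat $\Omega^c$ as in Lemma \ref{code}. Step 1 of that lemma still applies: differences of moving coordinates are at most $2\Lambda$, and the ends exert a force of at most $C(|\bar x|+\Lambda)^3/N\le C\Lambda^3$. Let $\Pi$ contain $\tau'$ and the codes of the six functions
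\[
\bar x,\quad\dot{\bar x},\quad\langle y^2\rangle,\quad\langle y^3\rangle,\quad s,\quad r,
\]
each with error $\delta=N^C2^{-P}$. The map $\Psi_{\pi,n}$ subtracts the coded initial value of $(\bar x,\dot{\bar x})$, follows (\ref{one}) with the coded $s,r$ up to $\tau'$, and adds the coded final value of $(\bar x,\dot{\bar x})$. It preserves area.

\emph{Growth of errors.} While $|\xi|\le1$, the error $\xi$ in $y$ satisfies
\[
\ddot\xi=-(3gy^2+s)\xi+\zeta,\qquad|\zeta|\le C\Lambda(\xi^2+\delta).
\]
Introduce $u=\dot y\dot\xi+gy^3\xi$ and $v=y\dot\xi-2\dot y\xi$. The largest terms cancel in their derivatives:
\[
\dot u=(r-sy)\dot\xi-s\dot y\xi+\dot y\zeta,\qquad
\dot v=-u+(sy-2r)\xi+y\zeta .
\]
With $\Delta=2\dot y^2+gy^4$, we also have
\[
\Delta\,\xi=yu-\dot yv,\qquad\Delta\,\dot\xi=2\dot yu+gy^3v .
\]
Put $Q=(u^2+v^2+\xi^2+\dot\xi^2)^{1/2}$ and $\ell=(1+\Delta)^{1/4}$. Then $|y|\le C\ell$ and $|\dot y|\le\ell^2$, and the last identities give $|\xi|\le CQ/\ell^2$ and $|\dot\xi|\le CQ/\ell$. Inserting these bounds in the equations for $\dot u$, $\dot v$ and $\ddot\xi$, we obtain
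\[
\dot Q\le L^CQ+C\Lambda^3(Q^2+\delta),\qquad Q(0)\le C\Lambda^3\delta .
\]
Hence $Q\le N^C2^{-P}\exp(L^CT)$ as long as $Q\le\Lambda^{-3}$. A choice $P\preceq T$ makes this bound smaller than $N^{-11}$, so it holds up to $\tau'$ and gives (\ref{close}). Condition (D1) holds with $K\preceq\Lambda TP^2\preceq T^{7/2}$.

\emph{Energy.} Let $\hat y_n$ be the reconstructed value of $y_n(\tau')$, and let $\Sigma_j=\sum_{n=1}^N\hat y_n^j$ for $j=1,2,3$. Since $\sum_{n=1}^Ny_n^j=(N+2)\langle y^j\rangle-2(-\bar x)^j$, the value of $\Pi$ determines $\Sigma_j$ to within $C\Lambda^2N^{-9}$. The covariances in Step 4 now have the form
\[
J\,\mathrm{Cov}(\Sigma_i,\Sigma_j)-J\sum_{n=1}^N\mathrm{Cov}(\hat y_n^i,\hat y_n^j),\qquad i,j\ge1,\quad i+j\le4 .
\]
They are $O(\Lambda^4)$, and $\Lambda^4\preceq T^2$. The rest of Step 4 is unchanged, so we have a description of cost $K\preceq T^{7/2}$.

\emph{Conclusion.} Put $R=N^\eta T^{7/2}$. Since $\gamma<2/7$, we have $R\le N^{1-\eta}$ for small $\eta$. Let $\tau$ be the first time in $[0,T]$ at which $d(p)\ge\sqrt{R/N}$, with $\tau=T$ if there is none. Lemma \ref{info}, applied to the set $\{d(p)\ge\frac12\sqrt{R/N}\}$ as in Section \ref{general}, gives (\ref{result}). This completes the proof of Theorem \ref{main}. \qed

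\section{The values of $q$ for different ranges and initial data\label{sec4}}

For $1<q<3$ and $\beta>0$, the $q$--Gaussian is the probability density
\[
f_{q,\beta}(p)\propto\big[1+(q-1)\beta p^2\big]^{-1/(q-1)} .
\]
For a probability law $\omega$ on $(0,\infty)$, let $f_\omega(p)=\int(2\pi\theta)^{-1/2}e^{-p^2/2\theta}\,\omega(d\theta)$.

\begin{corollary}\label{qcor}
Consider any case of Theorem \ref{main}, let $0<\gamma<\gamma_*$, and let $\omega$ have finite mean $\bar\theta$. There are multi--temperature states, with mean specific energy in $[\frac34\bar\theta,\bar\theta+o(1)]$, whose momentum histogram converges to $f_\omega$ as $N\to\infty$. The convergence holds in probability, in the Kolmogorov distance, uniformly for $0\le t\le N^\gamma$. It also holds on every segment containing a fixed fraction of the chain. In particular, the limit can be $f_{q,\beta}$ for any $1<q<5/3$ and any $\beta>0$.
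\end{corollary}

\begin{proof}
Let $k=\lfloor\sqrt L\rfloor$. Average the quantile function of $\omega$ over $k$ equal subintervals of $(0,1)$, and raise any value below $1/L$ to $1/L$. For large $N$ the resulting $k$ temperatures are at most $k\bar\theta\le L$. Their empirical law tends to $\omega$, and their mean lies in $[\bar\theta,\bar\theta+1/L]$. Repeat this list periodically along $k^2$ blocks of nearly equal length, or site by site in case (d). On any segment of the stated kind, the average of $\Phi(u/\sqrt{\theta_n})$ then converges uniformly to the distribution function of $f_\omega$. Now apply Lemma \ref{state} and Theorem \ref{main}.

For the last claim, let $1/\theta$ have the Gamma law with shape $\frac1{q-1}-\frac12$ and rate $\frac1{2(q-1)\beta}$. The Gamma integral gives $f_\omega=f_{q,\beta}$, and $\bar\theta=1/[\beta(5-3q)]$ is finite for $q<5/3$.
\end{proof}

Because the convergence is uniform in time, it also holds for histograms averaged over any window in $[0,N^\gamma]$. At the value $\alpha_2=0.7$ studied in \cite{CBTD}, we get $\gamma_*=3/40$ for $\alpha_1=\infty$ and $\gamma_*=1/10$ for $\alpha_1=0.7$.

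The interval of $q$ cannot be extended upwards. If $H\le\varepsilon N$, every histogram has second moment at most $2\varepsilon$, and so does every weak limit of histograms. A $q$--Gaussian with $q\ge5/3$ has infinite variance, so even the endpoint $q=5/3$ is excluded.

All the indices $1<q<5/3$ occur for the same Hamiltonian and the same kinetic temperature $\bar\theta$. Moreover, each such $f_{q,\beta}$ can be approximated by finite Gaussian mixtures, and these persist just as long. Therefore no $q$--Gaussian attracts all nearby histograms on these time scales. This proves for the FPU chain what was argued, on the basis of Vlasov stability, for the Hamiltonian Mean Field model in \cite{Barre}.

\subsection{Water--bag data in the limit $N\to\infty$}

The simulations of \cite{CTB,CBTD} start from water--bag data, with zero positions and uniformly distributed momenta. The index $q_\infty$ is obtained by letting $N$ grow in the fixed window $[10^5,5\cdot10^5]$. The next result covers this procedure at $\alpha_2=0$ and $\alpha_2=0.7$.

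\begin{theorem}\label{bag}
Let $0\le\alpha_2\le3/4$, let $\alpha_1$ be arbitrary, and suppose that initially $|x_n|,|p_n|\le C_0$. Then $\max_n|p_n(t)|\le Ce^{Ct}$ for all $t\ge0$, with $C$ independent of $N$. Hence every weak limit as $N\to\infty$ of the momentum histograms in a fixed time window has compact support.
\end{theorem}

\begin{proof}
By (\ref{J}), $J^{(2)}_{nm}\le CN^{-1/4}|n-m|^{-3/4}$. Split the sum below at the distance $\ell=N/M$. For the near sites use (\ref{M}). For the far sites use the Cauchy--Schwarz inequality and $\sum_mp_m^2\le2H\le CN$. This gives
\[
\sum_mJ^{(2)}_{nm}|p_m|\le C(\ell/N)^{1/4}M^{1/2}+C(N/\ell)^{1/4}\le CM^{1/4}.
\]
By (\ref{M}), the quartic part of (\ref{edot}) is then at most $CM$, and the quadratic part is at most $CM^{3/4}$. The function $M$ is locally Lipschitz, so $\dot M\le CM$ almost everywhere. Since $M(0)\le C$, the claim follows.
\end{proof}

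In this range, then, the limiting histogram is not a $q$--Gaussian with $q>1$. The fitted $q_\infty$ can describe it only over a bounded range of momenta.

\section{Conclusions\label{sec5}}

We have proved that the FPU $\beta$--model with long--range quartic forces has QSS whose momentum distribution is exactly $q$--Gaussian in the thermodynamic limit and whose lifetime grows at least as a power of $N$. This holds for every range of the quadratic forces. In the fully connected chain the temperatures may vary from site to site, and the lifetime exceeds $N^\gamma$ for every $\gamma<2/7$. For comparison, the exponent in \cite{CR1} is $1/8$, although that work treats a different class of forces and controls the full empirical measure.

The attainable indices $q>1$ are exactly those below $5/3$, for every $\alpha_2<1$. A curve $q_\infty(\alpha_2)$ therefore depends on the preparation of the chain as well as on its Hamiltonian.

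Our states are prepared, and we have not shown that water--bag data relax to one of them. By Theorem \ref{bag}, for $\alpha_2\le3/4$ such data could produce true power--law tails only in windows extending to times that diverge with $N$. We also do not claim that long range is necessary for the persistence of states with large blocks, or that our exponents are optimal. The crossover times measured in \cite{CTB} grow roughly as $N^{0.73}$. Our bounds are limited mainly by the exponential precision with which the forces must be recorded, and a cheaper description would lengthen them.

\end{document}
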